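# Wave operators and low-energy scattering in the plane for potentials $o(|x|^{-2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\mathbb R^2$, with $V$ real, bounded and $o(|x|^{-2})$. No assumption is made at zero energy. We show that the scattering matrix tends to $1$ at zero energy if and only if $H$ has finitely many negative eigenvalues, and we find its leading behaviour in every case. We give an explicit formula for the wave operator modulo compact operators and deduce Levinson's theorem. The formula fails if $o(|x|^{-2})$ is replaced by $O(|x|^{-2})$. Earlier formulas of this kind required $V=O(|x|^{-\rho})$ with $\rho>11$.

## 1. Introduction

Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\mathbb R^2)$. Let $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ and $S=W_+^*W_-$. We write $S(k)$ for the scattering matrix at energy $k^2$, acting in $\mathfrak h=L^2(\mathbb S^1)$. Let $A=-i(x\cdot\nabla+1)$ be the generator of dilations, and put
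$$\vartheta(A)=\tfrac12\big(1+\tanh(\pi A/2)\big).$$

### Known results

Consider the condition
$$|V(x)|\le C\langle x\rangle^{-\rho}.\tag{1.1}$$

Bollé, Gesztesy and Danneels [BGD] proved that $S(k)\to1$ as $k\to0$, and Levinson's theorem, for exponentially decaying $V$ with $\int V\neq0$. For $\rho>11$, Richard, Tiedra de Aldecoa and Zhang [RTZ] proved $S(k)\to1$ for all threshold obstructions. They also found a formula for $W_-$ modulo compact operators when there is no p-resonance, extending [RT].

The strongest previous result that I know is due to Alexander, Nguyen, Rennie and Richard [ANRR]. Still for $\rho>11$, they allow p-resonances. They show that $W_--1$ is the sum of $\vartheta(A)(S-1)$, a resonance term and a compact operator, and they obtain Levinson's theorem as an index theorem. These last three papers use the resolvent expansion of Jensen and Nenciu [JN].

Related results are the following.

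- Levinson's theorem for the spectral shift function is proved in [JNW] for smooth potentials with symbol estimates of order $-\rho$, $\rho>6$. An exact inverse-square tail may be added.
- The $L^p$ theory of $W_\pm$ with all obstructions is known for $\rho>8$ [Yaj, CMY].
- Low-energy amplitudes under weak integrability conditions are studied in [CKMW] for radial $V$, and in [KMSW] for nonradial $V$ apart from exceptional cases at zero energy.
- On the half-line, a wave operator formula with optimal decay is proved in [I].

### New results

Throughout the paper we assume only
$$V\in L^\infty(\mathbb R^2;\mathbb R),\qquad \lim_{R\to\infty}\big\||x|^2V\big\|_{L^\infty(|x|>R)}=0.\tag{H}$$
Such a potential need not be integrable, and $H$ may have infinitely many negative eigenvalues. Let $n_-\le\infty$ be their number, with multiplicity.

Let $P_0$ be the projection of $\mathfrak h$ onto the constants, and put
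$$\sigma(\ell)=\frac{\ell+i\pi/2}{\ell-i\pi/2},\qquad \sigma(\pm\infty)=1.$$
For $k>0$ let $\ell(k)=\ln(k/\kappa)$, where $-\kappa^2$ is a negative eigenvalue of $H$ minimising $|\ln(k/\kappa)|$. Put $\ell(k)=\infty$ if $n_-=0$.

**Theorem A.** *As $k\to0$, in operator norm,*
$$S(k)=1+\big(\sigma(\ell(k))-1\big)P_0+o(1).$$
*If $n_-<\infty$, then $S(k)\to1$ in norm. If $n_-=\infty$, then $S(k)$ has no limit, even weakly.*

To describe $W_-$, let $d^\times k=dk/k$ and $\mathscr H=L^2(\mathbb R_+,d^\times k;\mathfrak h)$. The map $(Ff)(k)(\omega)=k\hat f(k\omega)$ is unitary from $L^2(\mathbb R^2)$ to $\mathscr H$. Define the space of *zero modes*
$$\mathcal N=\{\varphi\in H^2_{\rm loc}:\ H\varphi=0,\ \langle x\rangle^{-1/2}\varphi\in L^2\}.$$
It has finite dimension (Lemma 3.1). We give it the norm $|\varphi|=\|\langle x\rangle^{-1/2}\varphi\|$ and the corresponding inner product $(\cdot,\cdot)$. Put
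$$n_0=\dim(\mathcal N\cap L^2),\qquad n_{\rm res}=\dim\mathcal N-n_0.$$
For rapidly decaying $V$, $n_{\rm res}$ is the number of p-resonances. An s-resonance does not belong to $\mathcal N$.

If $\varphi\in\mathcal N$, then $V\varphi\in L^1\cap L^2$, and $\hat\varphi=-|\xi|^{-2}\widehat{V\varphi}$ for $\xi\ne0$. Define $a(k):\mathcal N\to\mathfrak h$ and $G(k):\mathcal N\to\mathcal N$ by
$$(a(k)\varphi)(\omega)=k\hat\varphi(k\omega),\qquad G(k)=\int_k^\infty a(p)^*a(p)\,d^\times p.$$
The kernels of $G(k)$ decrease to $\{0\}$ as $k\downarrow0$, because $\mathcal N$ contains no nonzero polynomial. Fix $k_0\le1/e$ with $G(k_0)$ invertible. For $f\in\mathscr H$ vanishing near $0$, set
$$(\mathcal Cf)(k)=a(k)\int_0^{\min(k,k_0)}G(p)^{-1}a(p)^*f(p)\,d^\times p.$$

**Theorem B.** *The operator $\mathcal C$ extends to a bounded operator on $\mathscr H$, and*
$$W_-=1+\vartheta(A)(S-1)-F^*\mathcal CF+K\tag{1.2}$$
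*with $K$ compact. Moreover, $1-\mathcal C$ is Fredholm of index $n_{\rm res}\le2$, and $\mathcal C$ is compact if and only if $n_{\rm res}=0$.*

Theorem B includes the case $n_-=\infty$, in which $W_-$ is not Fredholm.

If $n_-<\infty$, then $S(k)$, $0\le k\le\infty$, is a norm-continuous loop of unitaries with $S(k)-1$ compact. Let $\operatorname{wind}S$ be the winding number of the determinant of its compression to $\operatorname{span}\{e^{im\theta}:|m|\le M\}$, for large $M$.

**Theorem C (Levinson's theorem).** *If $n_-<\infty$, then $\operatorname{wind}S=-(n_-+n_0+n_{\rm res})$.*

**Theorem D.** *Assume (1.1) with $\rho>2$. Then $n_-<\infty$, so $S(k)\to1$ as $k\to0$. In addition:*

*(a) Let $P$ be the projection of $\mathfrak h$ onto the space of functions $\omega\mapsto\int(\omega\cdot x)V\varphi\,dx$, $\varphi\in\mathcal N$. Then $P$ has rank $n_{\rm res}$, and in (1.2) one may replace $\mathcal C$ by*
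$$(\mathcal C_0f)(k)=1_{k<k_0}\int_0^k Pf(p)\,\frac{dp}{p\,|\ln p|}.$$

*(b) One has $\det S(k)=e^{2i\eta(k)}$ with $\eta$ continuous on $[0,\infty]$, and*
$$\eta(0)-\eta(\infty)=\pi(n_-+n_0+n_{\rm res})+\tfrac14\int V\,dx.$$

Section 9 shows that both $S(k)\to1$ and (1.2) can fail for $\rho=2$. So the exponent $11$ is replaced by the optimal exponent $2$.

**Method.** We use no resolvent expansion. We rescale the energy to $1$, subtract a zero mode from each scattering solution, and prove that the rest is compact.

The link between low energies and point interactions by scaling is classical [AGHH], and $\vartheta(A)$ appears for point interactions in [KR]. Lemma 3.1 follows the weighted Fredholm theory on cylinders [LM]. The isometry in Lemma 6.2 generalises a property of the Cesàro operator [BHS], and an averaging operator of this type occurs in the resonance term of [ANRR].

## 2. Notation and standard facts

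We use $\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}f\,dx$, $L^2_s=\langle x\rangle^{-s}L^2$ and $H^m_s=\langle x\rangle^{-s}H^m$. Inner products are antilinear in the first entry. A subscript $E$ on a norm or inner product refers to $L^2(E)$.

Let $B_r=\{|x|<r\}$ and $\Omega=\{1<|x|<2\}$. Fix a radial $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ near $\overline{B_1}$. "Interior estimates" are the usual local $H^2$ estimates for $\Delta$.

Let $(D_pf)(x)=pf(px)$, so that $D_{e^t}=e^{itA}$. Put
$$H_p=p^{-2}D_p^{-1}HD_p=-\Delta+V_p,\qquad V_p(x)=p^{-2}V(x/p),\qquad \mathcal N_p=D_p^{-1}\mathcal N.$$
By (H), $|V_p(x)|\le C(p^2+|x|^2)^{-1}$, and for each $r>0$
$$\big\||x|^2V_p\big\|_{L^\infty(|x|>r)}\to0\qquad(p\to0).\tag{2.1}$$

Let $\Gamma f=\hat f|_{\mathbb S^1}$ and $R_0=(H_0-1-i0)^{-1}$. We use the following facts from short-range scattering theory [Ka, Ag, Yaf].

- For $s>1/2$, the maps $\Gamma:H^{-2}_s\to\mathfrak h$ and $\Gamma^*:\mathfrak h\to L^2_{-s}$ are compact, and $R_0:H^{-2}_s\to L^2_{-s}$ is bounded. For the Dirac mass, $\Gamma\delta=1/(2\pi)$ and $R_0\delta=\frac i4H^{(1)}_0(|x|)$.
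- $H$ has no positive eigenvalues and no singular continuous spectrum. The $W_\pm$ are isometries onto the absolutely continuous subspace.
- For $s>1/2$, $(H-\lambda-i0)^{-1}:L^2_s\to L^2_{-s}$ is norm continuous in $\lambda>0$ and tends to $0$ as $\lambda\to\infty$.

Define the rescaled scattering solutions by
$$\Phi_p=\big(1-(H_p-1-i0)^{-1}V_p\big)\Gamma^*,\qquad T_p=V_p\Phi_p.$$
The operators $\Phi_p:\mathfrak h\to L^2_{-s}$ ($s>1/2$) and $T_p:\mathfrak h\to L^2_1$ are compact and norm continuous in $p$, and $H_p\Phi_ph=\Phi_ph$. The standard stationary formulas become
$$\Phi_p=\Gamma^*-R_0T_p,\qquad S(p)=1-\pi i\,\Gamma T_p,\tag{2.2}$$
$$(W_--1)F^*f=-\int_0^\infty D_pR_0T_pf(p)\,d^\times p,\qquad f\in C_c(\mathbb R_+;\mathfrak h).\tag{2.3}$$

For $p\ge1$ and $0\le t\le2$ we have $\langle x\rangle^{t}|V_p|\le Cp^{t-2}$. Taking $t=3/2$ in (2.2) shows that $\Phi_p$ is uniformly bounded into $L^2_{-3/4}$ for large $p$. Taking $t=7/4$ then gives
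$$\|T_p\|_{\mathfrak h\to L^2_1}=O(p^{-1/4}),\qquad \|S(p)-1\|\to0\qquad(p\to\infty).\tag{2.4}$$

Finally, an element of $H^{-2}_{\rm loc}(\mathbb R^2)$ supported at $0$ is a multiple of $\delta$. By duality, $C_c^\infty(\mathbb R^2\setminus0)$ is dense in $\{g\in H^2:g(0)=0\}$.

## 3. Zero modes

Let $\Pi$ be the orthogonal projection of $L^2_{-1/2}$ onto $\mathcal N$, and let $\Pi_p=D_p^{-1}\Pi D_p$. Define
$$\|\varphi\|_*=\big\|\min(|x|^{1/4},|x|^{-1/2})\,\varphi\big\|.$$

**Lemma 3.1.** *The space $\mathcal N$ has finite dimension. If $0<p\le1$ and $f\in H^2$ is supported in $B_2$, then $w=f-\Pi_pf$ satisfies*
$$\||x|^{-1/2}w\|+\||x|^{1/2}\nabla w\|\le C\|H_pf\|.\tag{3.1}$$
*For small $p$ and $\varphi\in\mathcal N_p$,*
$$\|\varphi\|_*\le C\big(\|\varphi\|_\Omega+p^{1/4}|D_p\varphi|\big),\qquad |D_p\varphi|\le C\|\varphi\|_{B_2}.\tag{3.2}$$

*Proof.* Let $s\notin\mathbb Z$, and let $f\in H^2_{\rm loc}\cap L^2_s$ vanish on $B_R$, with $Hf\in L^2_{s+2}$. Put $g(t,\omega)=e^{(s+1)t}f(e^t\omega)$. Then
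$$e^{(s+3)t}(\Delta f)(e^t\omega)=\big((\partial_t-s-1)^2+\Delta_{\mathbb S^1}\big)g.$$
The symbol $(i\tau-s-1)^2-m^2$, with $\tau\in\mathbb R$ and $m\in\mathbb Z$, has modulus at least $\operatorname{dist}(s,\mathbb Z)^2$. Plancherel's theorem on the cylinder gives $\||x|^sf\|\le C_s\||x|^{s+2}\Delta f\|$. For $R=R(s)$ large, (H) lets us absorb $V$:
$$\||x|^sf\|\le C\||x|^{s+2}Hf\|.\tag{3.3}$$
For general $f\in H^2_{\rm loc}\cap L^2_s$, apply this to $(1-\chi(\cdot/R))f$. With interior estimates we get
$$\|f\|_{L^2_s}\le C\big(\|Hf\|_{L^2_{s+2}}+\|f\|_{B_{2R}}\big).\tag{3.4}$$

Take $s=-1/2$. By (3.4), interior estimates and Rellich's theorem, every bounded sequence $w_n$ in $L^2_{-1/2}$ with $Hw_n\to0$ in $L^2_{3/2}$ has a subsequence converging to an element of $\mathcal N$. Hence $\dim\mathcal N<\infty$. It also follows, by contradiction, that $\|w\|_{L^2_{-1/2}}\le C\|Hw\|_{L^2_{3/2}}$ when $\Pi w=0$.

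Interior estimates on $B_2$ and on dyadic annuli, together with $H^2_{\rm loc}\subset L^\infty_{\rm loc}$, improve this to
$$\||x|^{-1/2}w\|+\||x|^{1/2}\nabla w\|\le C\|Hw\|_{L^2_{3/2}}.$$
Apply this to $D_p(f-\Pi_pf)$. The left side is $p^{1/2}$ times the left side of (3.1), and the right side is at most $Cp^{2-3/2}\|H_pf\|$. This proves (3.1).

Now let $\varphi\in\mathcal N_p$. Then $H_p(\chi\varphi)=-[\Delta,\chi]\varphi$ has norm at most $C\|\varphi\|_\Omega$. Apply (3.3) with $s=-1/2$ to $D_p((1-\chi)\varphi)$, and (3.4) with $s=1/4$ to $D_p(\chi\varphi)$. This gives
$$\||x|^{-1/2}(1-\chi)\varphi\|\le C\|\varphi\|_\Omega,\qquad \||x|^{1/4}\chi\varphi\|\le C\big(\|\varphi\|_\Omega+p^{1/4}|D_p\varphi|\big),$$
and hence the first part of (3.2). The second part is (3.4) for $D_p\varphi$ with $s=-1/2$. ∎

**Lemma 3.2.** *Let $p_n\to0$, and let $\varphi_n\in\mathcal N_{p_n}$ with $\|\varphi_n\|_*$ bounded. Along a subsequence,*
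$$\varphi_n\to\varphi_\infty=b\cdot x/|x|^2\quad\text{in }H^1_{\rm loc}(\mathbb R^2\setminus0)$$
*for some $b\in\mathbb C^2$. Also $\hat\varphi_n\to\hat\varphi_\infty=-ib\cdot\xi/|\xi|^2$ locally uniformly on $\xi\ne0$.*

*Proof.* By (2.1) and interior estimates, a subsequence converges in $H^1_{\rm loc}(\mathbb R^2\setminus0)$ to a harmonic function with finite $\|\cdot\|_*$. Its angular Fourier coefficients are combinations of $1,\ln r$ or of $r^{\pm m}$. Among these, only multiples of $r^{-1}$ have finite $\|\cdot\|_*$. This identifies the limit.

Since $\int_{B_r}|\varphi_n|\le Cr^{3/4}$ for $r\le1$, we have $\chi\varphi_n\to\chi\varphi_\infty$ in $L^1$. By (2.1),
$$\Delta((1-\chi)\varphi_n)=(1-\chi)V_{p_n}\varphi_n-[\Delta,\chi]\varphi_n$$
converges in $L^1$ to $\Delta((1-\chi)\varphi_\infty)$. The last assertion follows. ∎

For $\varphi\in\mathcal N_p$, let $\varphi^>\in L^2$ be the function with Fourier transform $1_{|\xi|>1}\hat\varphi$. Let $P_1$ be the projection of $\mathfrak h$ onto $\operatorname{span}\{\omega_1,\omega_2\}$.

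**Lemma 3.3.** *For small $p$, uniformly in $\varphi,\psi\in\mathcal N_p$:*

*(a) $\|\varphi\|_*\le C\big(\|P_1\Gamma\varphi\|+p^{1/4}|D_p\varphi|\big)$.*

*(b) $\|\varphi\|_*\le o(1)\|\varphi\|_{B_2}$ as $p\to0$.*

*(c) $|\langle\varphi^>,\psi^>\rangle-\langle\varphi,\psi\rangle_{B_2}|\le C\|\varphi\|_*\|\psi\|_*$.*

*Proof.* (a) Otherwise there are $p_n\to0$ and $\varphi_n$ with $\|\varphi_n\|_*=1$ for which the bracket tends to $0$. Then $b=0$ in Lemma 3.2, so $\|\varphi_n\|_\Omega\to0$ along a subsequence. This contradicts (3.2).

(b) Let $p_n\to0$ and $\|\varphi_n\|_{B_2}=1$. By (3.2), Lemma 3.2 applies. Any limit lies in $L^2(B_2)$, which forces $b=0$. So $\|\varphi_n\|_\Omega\to0$, and (3.2) gives $\|\varphi_n\|_*\to0$.

(c) Put $\varphi'=\varphi^>-\chi\varphi$. Its Fourier transform agrees with that of $(1-\chi)\varphi$ for $|\xi|>1$, and with that of $-\chi\varphi$ for $|\xi|<1$. Therefore
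$$\|\varphi'\|+\|\varphi'\|_\infty\le C\|\varphi'\|_{H^2}\le C\big(\|\Delta((1-\chi)\varphi)\|+\|\chi\varphi\|_{L^1}\big)\le C\|\varphi\|_*.$$
Expand $\langle\chi\varphi+\varphi',\chi\psi+\psi'\rangle$ and bound the mixed terms by $L^1$–$L^\infty$ duality. The remaining difference $\langle\chi\varphi,\chi\psi\rangle-\langle\varphi,\psi\rangle_{B_2}$ is an integral over $\Omega$. ∎

For $\varphi,\psi\in\mathcal N$, write $\varphi_p=D_p^{-1}\varphi$ and
$$m_p(\varphi)=\|a(p)\varphi\|+p^{1/4}|\varphi|.$$
Scaling and Lemma 3.3(a) give, for small $p$,
$$a(p)\varphi=\Gamma\varphi_p,\qquad(\varphi,G(p)\psi)=\langle\varphi_p^>,\psi_p^>\rangle,\qquad\|\varphi_p\|_*\le Cm_p(\varphi).\tag{3.5}$$

## 4. Solutions at low energy

The next lemma says that rescaled solutions at nonzero energy cannot concentrate at the origin, although zero modes do.

**Lemma 4.1.** *Let $p_n\to0$, and let $z_n\to z\ne0$ be real. Suppose that $H_{p_n}u_n=z_nu_n$, with $u_n$ bounded in $L^2_{-1}$. Put $\psi_n=\Pi_{p_n}(\chi u_n)$. Then $\|\psi_n\|_{B_2}\to0$. Along a subsequence, $u_n$ converges in $L^2_{\rm loc}(\mathbb R^2)$ and in $H^1_{\rm loc}(\mathbb R^2\setminus0)$, and*
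$$V_{p_n}u_n\to\beta\delta\quad\text{in }H^{-2}_1$$
*for some $\beta\in\mathbb C$.*

*Proof.* By interior estimates,
$$H_{p_n}(\chi u_n)=z_n\chi u_n-[\Delta,\chi]u_n\tag{4.1}$$
is bounded in $L^2$. By (3.1), $w_n=\chi u_n-\psi_n$ satisfies $\||x|^{-1/2}w_n\|\le C$. Hence $\psi_n$ is bounded in $L^2(B_2)$, and Lemma 3.3(b) gives $\|\psi_n\|_*\to0$.

The left side of (4.1) is orthogonal to every $\varphi\in\mathcal N_{p_n}$. Thus
$$\langle\varphi,\psi_n\rangle_{B_2}=z_n^{-1}\langle\varphi,[\Delta,\chi]u_n\rangle-\langle\varphi,w_n\rangle_{B_2}.\tag{4.2}$$
The right side is bounded by $C\|\varphi\|_*$. Taking $\varphi=\psi_n$ gives $\|\psi_n\|_{B_2}\to0$.

Consequently $\|u_n\|_{B_r}\le o(1)+Cr^{1/2}$ for $r\le1$. Away from the origin, $u_n$ is bounded in $H^2_{\rm loc}$. So a subsequence converges as stated, to some $u$.

By (2.1), $(\Delta+z)u$ is supported at $0$. It lies in $H^{-2}_{\rm loc}$, so it equals $\beta\delta$. Finally,
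$$V_{p_n}u_n=\chi(\Delta+z_n)u_n+(1-\chi)V_{p_n}u_n.$$
The first term tends to $\beta\delta$ in $H^{-2}_1$. The second tends to $0$ in $L^2_1$ by (2.1). ∎

**Lemma 4.2.** *The operators $\Phi_p:\mathfrak h\to L^2_{-1}$ are uniformly bounded for $0<p\le1$. If $p_n\to0$ and $h_n\rightharpoonup h$ weakly, then along a subsequence*
$$T_{p_n}h_n\to\beta\delta\ \text{ in }H^{-2}_1,\qquad\Phi_{p_n}h_n\to\Gamma^*h-\beta R_0\delta\ \text{ in }L^2_{-1}.\tag{4.3}$$
*Moreover, $\|(S(p)-1)(1-P_0)\|\to0$ as $p\to0$.*

*Proof.* If $\Phi_{p_n}h_n$ is bounded, (4.3) follows from Lemma 4.1, (2.2) and the compactness of $\Gamma^*$. In that case we also have
$$(S(p_n)-1)h_n\to-i\beta/2\quad\text{in }\mathfrak h.\tag{4.4}$$
Suppose uniform boundedness fails. Then there are $p_n\to0$ and $h_n\to0$ in norm with $\|\Phi_{p_n}h_n\|_{L^2_{-1}}=1$. Unitarity of $S$ and (4.4) give $\beta=0$. Then (4.3) gives $\Phi_{p_n}h_n\to0$, a contradiction.

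The limit in (4.4) is a constant function, so $\|(1-P_0)(S(p)-1)\|\to0$. Multiplying by $S(p)^*$ on the right and taking adjoints proves the last assertion. ∎

We now identify the zero-mode part of the scattering solution. Put
$$\Psi_p=\Pi_p\chi\Phi_p,\qquad c(p)=D_p\Psi_p,\qquad e(p)=G(p)c(p)+a(p)^*.$$
Both $c(p)$ and $e(p)$ map $\mathfrak h$ to $\mathcal N$ and are continuous in $p$.

**Lemma 4.3.** *There is a function $\varepsilon(p)$, tending to $0$ as $p\to0$, such that*
$$|(\varphi,e(p)h)|\le\varepsilon(p)\,m_p(\varphi)\,\|h\|\qquad(\varphi\in\mathcal N,\ h\in\mathfrak h).$$

*Proof.* Let $p_n\to0$ and $\|h_n\|\le1$, and let $\varphi_n\in\mathcal N_{p_n}$ with $\|\varphi_n\|_*$ bounded. Put $u_n=\Phi_{p_n}h_n$ and $\psi_n=\Psi_{p_n}h_n$. By (3.5), it suffices to show that, along a subsequence,
$$\langle\varphi_n^>,\psi_n^>\rangle+\langle\Gamma\varphi_n,h_n\rangle\to0.$$

We may assume that $h_n\rightharpoonup h$, that $\varphi_n\to\varphi_\infty$ as in Lemma 3.2, and that $u_n\to u=\Gamma^*h-\beta R_0\delta$ as in Lemmas 4.1 and 4.2. The second term then tends to $\langle\Gamma\varphi_\infty,h\rangle$.

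Since $\|\psi_n\|_*\to0$, Lemma 3.3(c) lets us replace the first term by $\langle\varphi_n,\psi_n\rangle_{B_2}$. We can pass to the limit in (4.2), because $|\langle\varphi_n,w_n\rangle_{B_r}|\le Cr^{1/4}$ uniformly in $n$. The limit is
$$\big\langle\varphi_\infty,[\Delta,\chi]u-\chi u\big\rangle.$$
The radial function $R_0\delta$ contributes nothing, since $\varphi_\infty$ is odd. Also $\Delta\Gamma^*h=-\Gamma^*h$, and $\Delta\varphi_\infty$ is supported at $0$. So the limit equals
$$\langle\varphi_\infty,\Delta(\chi\Gamma^*h)\rangle=\langle\Delta\varphi_\infty,\Gamma^*h\rangle=-\langle\Gamma\varphi_\infty,h\rangle.\qquad∎$$

## 5. Proof of Theorem A

Let $p_n\to0$, and let $u_n=\Phi_{p_n}1$, where $1\in\mathfrak h$ is the constant function. Pass to a subsequence as in Lemmas 4.1 and 4.2, and put $s=1-i\beta/2$. Then $S(p_n)\to1+(s-1)P_0$ in norm, so $|s|=1$. Also
$$u_n\to u=J_0(|x|)+\tfrac12(s-1)H_0^{(1)}(|x|).$$

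Put $d=-i(s-1)/\pi$, and for $\mu>0$ put $g_\mu=\chi u-d\,K_0(\mu|x|)$. Let $L=\ln(|x|/2)+\gamma$, with $\gamma$ Euler's constant. Up to $H^2_{\rm loc}$ functions vanishing at $0$, the Bessel series give
$$J_0=1,\qquad H_0^{(1)}=1+\tfrac{2i}\pi L,\qquad K_0(\mu|x|)=-L-\ln\mu.$$
Hence $g_\mu\in H^2$ and $g_\mu(0)=\frac12(s+1)+d\ln\mu$. Therefore
$$g_\mu(0)=0\iff s=\sigma(-\ln\mu).\tag{5.1}$$
By (4.1), we also have
$$(H_{p_n}+\mu^2)(\chi u_n)\to(-\Delta+\mu^2)g_\mu\quad\text{in }L^2.\tag{5.2}$$
We claim that
$$g_\mu(0)=0\iff\operatorname{dist}(-\mu^2,\operatorname{spec}H_{p_n})\to0.\tag{5.3}$$

Suppose first that the distance tends to $0$. Take normalised eigenfunctions $H_{p_n}v_n=-\mu_n^2v_n$ with $\mu_n\to\mu$. By Lemma 4.1, a subsequence of $v_n=-(H_0+\mu_n^2)^{-1}V_{p_n}v_n$ converges in $L^2$ to a multiple of $K_0(\mu|x|)$. The multiple is nonzero because $\|v_n\|=1$. Passing to the limit in $\langle v_n,(H_{p_n}+\mu_n^2)\chi u_n\rangle=0$ gives
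$$0=\big\langle K_0(\mu|x|),(-\Delta+\mu^2)g_\mu\big\rangle=2\pi g_\mu(0).$$

Conversely, suppose $g_\mu(0)=0$. Then $s\ne1$ by (5.1), so $d\neq0$. Choose $g\in C_c^\infty(\mathbb R^2\setminus0)$ arbitrarily close to $g_\mu$ in $H^2$, and put $f_n=\chi u_n-g$. By (5.2) and (2.1), in $L^2$,
$$f_n\to d\,K_0(\mu|x|)+g_\mu-g,\qquad(H_{p_n}+\mu^2)f_n\to(-\Delta+\mu^2)(g_\mu-g).$$
The spectral theorem shows that the distance tends to $0$. This proves (5.3).

Pass to a further subsequence with $\ell(p_n)\to\ell\in[-\infty,\infty]$. If $\ell$ is finite, then $-e^{-2\ell(p_n)}$ is an eigenvalue of $H_{p_n}$, so $s=\sigma(\ell)$ by (5.1) and (5.3). If $\ell$ is infinite, the right side of (5.3) fails for every $\mu$. Then $s\notin\sigma(\mathbb R)$, and so $s=1$. Since the original sequence was arbitrary, the asymptotic formula follows.

If $n_-<\infty$, then $|\ell(k)|\to\infty$ and $S(k)\to1$. If $n_-=\infty$, there are eigenvalues $-\kappa_n^2\to0$. By (5.1) and (5.3), $S(e^t\kappa_n)\to1+(\sigma(t)-1)P_0$ for every real $t$. So there is no limit. ∎

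## 6. The operator $\mathcal C$

**Lemma 6.1.** *Let $y(p):\mathfrak h\to\mathcal N$ be measurable on $(0,k_0]$, with $|(\varphi,y(p)h)|\le\epsilon\,m_p(\varphi)\|h\|$. For $f\in\mathscr H$ vanishing near $0$, put*
$$b(k)=\int_0^{\min(k,k_0)}G(p)^{-1}y(p)f(p)\,d^\times p.$$
*Then $M:=\sup_k|b(k)|+\|ab\|_{\mathscr H}\le C\epsilon\|f\|$.*

*Proof.* Since $k\,\partial_kG=-a^*a$, differentiation of $(b,Gb)$ gives, for $k\le k_0$,
$$(b(k),G(k)b(k))+\int_0^k\|ab\|^2\,d^\times p=2\operatorname{Re}\int_0^k(b,yf)\,d^\times p.\tag{6.1}$$
The right side is at most $C\epsilon M\|f\|$. We have $G(k)\ge G(k_0)>0$, and at $k=k_0$ the left side equals $\|ab\|^2_{\mathscr H}$. So $M^2\le C\epsilon M\|f\|$, and $M$ is finite. ∎

**Lemma 6.2.** *The operator $\mathcal C$ is bounded, $1-\mathcal C$ is Fredholm of index $n_{\rm res}\le2$, and $\mathcal C$ is compact if and only if $n_{\rm res}=0$. For every $r>0$, $1_{k>r}\mathcal C$ is compact.*

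*Proof.* Boundedness is Lemma 6.1 with $y=a^*$. For $r\le k_0$, split the integral defining $1_{k>r}\mathcal C$ at $p=r$. This gives a bounded finite-rank operator and a Hilbert–Schmidt operator, which proves the last assertion.

*The index.* Let $\mathscr H_0=L^2((0,k_0),d^\times k;\mathfrak h)$, and let
$$\mathscr M=\mathscr H_0\oplus\{1_{k>k_0}a(k)\varphi:\varphi\in\mathcal N\}.$$
The second summand has dimension $\dim\mathcal N$. For $f\in\mathscr H_0$, (6.1) at $k_0$ reads $\|\mathcal Cf\|^2=2\operatorname{Re}\langle\mathcal Cf,f\rangle$. Hence $1-\mathcal C:\mathscr H_0\to\mathscr M$ is an isometry.

A vector $g\in\mathscr M$ is orthogonal to its range exactly when, for $p<k_0$,
$$g(p)=a(p)\zeta(p),\qquad\text{where}\quad G(p)\zeta(p)=\int_p^\infty a^*g\,d^\times k.$$
Differentiating the second equation and using the first gives $\zeta'=0$. If $g=a\varphi$ on $k>k_0$, then $\zeta(k_0)=\varphi$. So $g=a\varphi$ everywhere, which forces $\varphi\in L^2$. Conversely, every $\varphi\in\mathcal N\cap L^2$ gives such a $g$. The isometry therefore has index $-n_0$.

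Composing it with the projection $\mathscr M\to\mathscr H_0$ gives an operator on $\mathscr H_0$ of index $\dim\mathcal N-n_0=n_{\rm res}$. Its direct sum with the identity of $\mathscr H_0^\perp$ differs from $1-\mathcal C$ by a finite-rank operator.

*Compactness.* If $\mathcal C$ is compact, this index is $0$. If $n_{\rm res}=0$, then $\int_0^\infty\|a\|^2d^\times k<\infty$, so $\mathcal C$ is Hilbert–Schmidt.

*The bound $n_{\rm res}\le2$.* Otherwise there is a three-dimensional subspace $E\subset\mathcal N$ with $E\cap L^2=\{0\}$. For each small $p$, choose a unit vector $\varphi^{(p)}\in E$ with $P_1a(p)\varphi^{(p)}=0$. Lemma 3.3(a) gives $\||x|^{1/4}\varphi^{(p)}\|_{B_{1/p}}\le C$. A limit point as $p\to0$ is then a unit vector of $E\cap L^2$, a contradiction. ∎

## 7. Proof of Theorem B

It remains to prove (1.2). Let $Q_j$, $j\in\mathbb Z$, be the Fourier multiplier $1_{2^j<|\xi|\le2^{j+1}}$. For a family $Z_p:\mathfrak h\to L^2$ and $f\in C_c(\mathbb R_+;\mathfrak h)$, put
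$$\operatorname{Op}(Z)f=\int_0^\infty D_pZ_pf(p)\,d^\times p.$$

**Lemma 7.1.** *Let $Z_p$ be a measurable family of compact operators. Suppose that $\|Q_jZ_p\|\le C2^{-|j|/2}$ for all $j$ and $p$, and that $\|Z_p\|\to0$ as $p\to0$ and as $p\to\infty$. Then $\operatorname{Op}(Z)$ extends to a compact operator from $\mathscr H$ to $L^2$.*

*Proof.* At a fixed frequency $\xi$, only an interval of $p$ of $d^\times p$-measure $\ln2$ contributes to $\operatorname{Op}(Q_jZ)f$. By Cauchy–Schwarz,
$$\|\operatorname{Op}(Q_jZ)\|\le(\ln2)^{1/2}\sup_p\|Q_jZ_p\|.$$
Summing over $j$ shows that $\operatorname{Op}(Z)$ is bounded. By dominated convergence in $j$, it is the norm limit of $\operatorname{Op}(1_IZ)$ as the compact interval $I$ increases to $\mathbb R_+$.

Let $E_n\to1$ strongly be finite-rank projections in $\mathfrak h$. Then $\operatorname{Op}(1_IZE_n)$ is Hilbert–Schmidt, and
$$\|\operatorname{Op}(1_IZ(1-E_n))\|^2\le\int_I\|Z_p(1-E_n)\|^2\,d^\times p\to0.\qquad∎$$

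**Step 1: removing the singularity on the energy shell.** For $g\in H^{-2}_1$, define $\Lambda g$ by
$$\widehat{\Lambda g}(q\omega)=\frac{\hat g(q\omega)-\hat g(\omega)}{q^2-1}.$$
Then $\Lambda:H^{-2}_1\to L^2$ is bounded, and
$$\|Q_j\Lambda g\|\le C2^{j/2}\|g\|_{H^{-2}_1}\quad(j<0),\qquad\|Q_j\Lambda g\|\le C2^{-j}\|g\|_{L^2_1}\quad(j\ge0).\tag{7.1}$$
To see this, note that $\langle\xi\rangle^{-2}\hat g\in H^1$, and treat three regions.

- For $1/2<q<2$, use the one-dimensional Hardy inequality at $q=1$.
- For $q<1/2$, use $\hat g\in L^4(B_1)$ and the trace bound for $\Gamma g$.
- For $q>2$, estimate the two terms of the numerator separately.

Directly from the definition, for compactly supported $f\in L^2$,
$$\Lambda\delta=0,\qquad\Lambda(\Delta+1)f=-f.\tag{7.2}$$

Now insert into (2.3) the identity
$$\widehat{R_0g}(q\omega)=\widehat{\Lambda g}(q\omega)+\frac{(\Gamma g)(\omega)}{q^2-1-i0},$$
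testing against functions with Fourier transform in $C_c^\infty(\mathbb R^2\setminus0)$. In the representation $F$, the second term acts on $\Gamma T_pf(p)$ by convolution in $\ln k$, with kernel
$$\frac{e^t}{e^{2t}-1-i0}=\operatorname{p.v.}\frac1{2\sinh t}+\frac{i\pi}2\delta(t).$$
Translation by $t$ in $\ln k$ corresponds to $e^{itA}$, and $\int_{\mathbb R}\frac{\sin t\tau}{\sinh t}\,dt=\pi\tanh(\pi\tau/2)$. So this convolution is $\pi i\,\vartheta(A)$. Since $-\pi i\,\Gamma T_p=S(p)-1$, we obtain
$$\big(W_--1-\vartheta(A)(S-1)\big)F^*=\operatorname{Op}(Y),\qquad Y_p=-\Lambda T_p.\tag{7.3}$$

**Step 2: removing the zero modes.** Put
$$Z_ph=Y_ph-1_{p<k_0}(\Psi_ph)^>.$$
These operators are compact. We verify the other hypotheses of Lemma 7.1. For $p\ge k_0$ they follow from (2.4) and (7.1), so let $p<k_0$.

By (4.3) and $\Lambda\delta=0$, we have $\|Y_p\|\to0$ as $p\to0$. By Lemmas 4.1 and 3.3(b),(c), $\sup_{\|h\|\le1}\|(\Psi_ph)^>\|\to0$. Hence $\|Z_p\|\to0$.

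By Lemma 4.2, $T_p$ is uniformly bounded into $H^{-2}_1$. For $j<0$ we have $Q_jZ_p=Q_jY_p$, so (7.1) gives the required bound.

Let $j\ge0$ and $\|h\|\le1$. Put $u=\Phi_ph$ and $w=\chi u-\Psi_ph$. Then
$$T_ph=(\Delta+1)(\chi u)+g,\qquad g=(1-\chi)V_pu-[\Delta,\chi]u,$$
and $\|g\|_{L^2_1}\le C$. By (7.2), $Y_ph=\chi u-\Lambda g$, so
$$Q_jZ_ph=Q_jw-Q_j\Lambda g.$$
The last term is $O(2^{-j})$ by (7.1). With $\chi_j=\chi(2^j\cdot)$, estimate (3.1) gives
$$\|Q_jw\|\le\|\chi_jw\|+2^{-j}\|\nabla((1-\chi_j)w)\|\le C2^{-j/2}.$$
Thus $\operatorname{Op}(Z)$ is compact.

**Step 3: identifying the remaining term.** By scaling,
$$\big(F\operatorname{Op}(Y-Z)f\big)(k)=a(k)\int_0^{\min(k,k_0)}c(p)f(p)\,d^\times p.$$
Since $c=-G^{-1}a^*+G^{-1}e$, this equals $-\mathcal Cf+\mathcal Ef$, where $\mathcal E$ is defined like $\mathcal C$ with $e$ in place of $a^*$.

By Lemmas 4.3 and 6.1,
$$\|\mathcal E1_{p<r}\|\le C\sup_{p<r}\varepsilon(p)\to0\qquad(r\to0).$$
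The operator $\mathcal E1_{p>r}$ is Hilbert–Schmidt, because $\int_r^\infty\|a\|^2d^\times k<\infty$. So $\mathcal E$ is compact. Together with (7.3), this proves (1.2). ∎

## 8. Proofs of Theorems C and D

### Proof of Theorem C

Put $W_S=1+\vartheta(A)(S-1)$. Since $S(k)\to1$ as $k\to0$ and $1_{k>r}\mathcal C$ is compact, $(S-1)F^*\mathcal CF$ is compact. By Theorem B,
$$W_-=W_S\,F^*(1-\mathcal C)F+\text{compact}.$$
The isometry $W_-$ has index $-(n_-+n_0)$. By Lemma 6.2, $W_S$ is therefore Fredholm of index $-(n_-+n_0+n_{\rm res})$.

In the variable $t=\ln k$ we have $A=i\partial_t$, and $S-1$ is a continuous compact-valued function vanishing at $t=\pm\infty$. The bounded function $\vartheta-1_{(0,\infty)}$ also vanishes at infinity. So replacing $\vartheta(A)$ by $1_{A>0}$ changes $W_S$ by a compact operator.

The range of $1_{A>0}$ is the Hardy space of the lower half-plane. Thus $\operatorname{ind}W_S$ is the index of the Toeplitz operator with symbol $S$ on that space. The finite-dimensional compressions of $S-1$ converge to it uniformly, so we may pass to a matrix symbol. By the Gohberg–Krein theorem [GK], the index for the lower half-plane is the winding number of the determinant of the symbol. Hence $\operatorname{ind}W_S=\operatorname{wind}S$. ∎

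### Proof of Theorem D

That $n_-<\infty$ is classical, and is a case of Proposition 9.1(a) below.

**(a)** The limit $\hat\varphi_\infty$ in Lemma 3.2 is homogeneous of degree $-1$. With (3.5), this gives
$$\|a(p/2)\varphi-a(p)\varphi\|\le o(1)\,m_p(\varphi)\qquad(p\to0).$$
So $m_{p/2}(\varphi)\le(1+o(1))m_p(\varphi)$, and $m_p(\varphi)=O(p^{-\epsilon})$ for every $\epsilon>0$. In particular $\widehat{V\varphi}(0)=0$.

By (3.5), $\|\varphi\|_{\{1/p<|x|<2/p\}}\le Cm_p(\varphi)$. Hence $\varphi\in L^2_{-\epsilon}$ for every $\epsilon>0$. It follows that $\langle x\rangle^{1+\alpha}V\varphi\in L^1$ for $0<\alpha<\min(1,\rho-2)$. Taylor's formula gives
$$a(k)=a_0+O(k^\alpha),\qquad(a_0\varphi)(\omega)=\frac i{2\pi}\int(\omega\cdot x)V\varphi\,dx.$$
Thus $\ker a_0=\mathcal N\cap L^2$, and $P$ has rank $n_{\rm res}$.

Let $L=|\ln p|$ with $p\le k_0$. Then $G(p)=La_0^*a_0+O(1)$ and $G(p)^{-1}=O(1)$. Choose a bounded $X:\mathfrak h\to\mathcal N$ with $a_0X=P$. Then $a_0^*=L^{-1}GX+O(L^{-1})$. This gives first $G^{-1}a_0^*=O(L^{-1})$, and then
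$$a_0G^{-1}a_0^*=L^{-1}P+O(L^{-2}).$$
Consequently, for $p<k<k_0$,
$$a(k)G(p)^{-1}a(p)^*=L^{-1}P+O\big(L^{-2}+k^\alpha L^{-1}+p^\alpha\big).$$
The error has bounded rank and is square integrable over $p<k<k_0$ with respect to $d^\times p\,d^\times k$. It therefore defines a Hilbert–Schmidt operator. Since $1_{k>k_0}\mathcal C$ is compact, so is $\mathcal C-\mathcal C_0$.

**(b)** We first show that $S(p)-1\to0$ in trace norm as $p\to0$. Since $S(p)\to1$, (4.4) shows that $\beta=0$ in (4.3). So $T_p\to0$ as an operator into $H^{-2}_1$.

Choose $s\in(1/2,1)$ with $\tau=\rho-s>3/2$. By (2.2), $\Phi_p$ is uniformly bounded into $L^2_{-s}$. Since $|V_p|\le Cp^{\rho-2}|x|^{-\rho}$, we get $(1-\chi)T_p\to0$ into $L^2_\tau$. Hence $T_p\to0$ into $H^{-2}_\tau$. The operator $\Gamma$ maps this space boundedly to $H^{\tau-1/2}(\mathbb S^1)$, whose embedding in $\mathfrak h$ is trace class because $\tau-1/2>1$. This proves the claim.

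Next put $v=|V|^{1/2}$, $U=\operatorname{sgn}V$, and $\Theta(k)f=\widehat{vf}(k\,\cdot)$. The operator $\Theta(k)$ is Hilbert–Schmidt and continuous in that norm, which does not depend on $k$. By (2.2),
$$S(k)-1=-\pi i\,\Theta(k)\big(U-Uv(H-k^2-i0)^{-1}vU\big)\Theta(k)^*.$$
Also $\operatorname{tr}\Theta U\Theta^*=\frac1{2\pi}\int V$. So $S(k)-1$ is continuous and bounded in trace norm, and its trace tends to $-\frac i2\int V$ as $k\to\infty$. Since $\|S(k)-1\|\to0$, $\operatorname{tr}\log S(k)$ has the same limit.

For large $k$, close the path $S|_{[0,k]}$ by $e^{t\log S(k)}$, with $t$ going from $1$ to $0$. This loop is homotopic to $S$. It is continuous in trace norm, so the determinants of its compressions converge uniformly to its determinant. Therefore
$$2i(\eta(k)-\eta(0))-\operatorname{tr}\log S(k)=2\pi i\operatorname{wind}S.$$
Let $k\to\infty$ and apply Theorem C. ∎

## 9. Sharpness

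**Proposition 9.1.**

*(a) Assume (H), and $V\ge-c\,|x|^{-2}(\ln|x|)^{-2}$ for large $|x|$, with $c<1/4$. Then $n_-<\infty$ and $S(k)\to1$ as $k\to0$.*

*(b) If $V$ is bounded and equals $-c\,|x|^{-2}(\ln|x|)^{-2}$ for large $|x|$, with $c>1/4$, then $S(k)$ has no limit as $k\to0$.*

*(c) Let $V=\nu^2|x|^{-2}1_{|x|>1}$, with $0<\nu<1$ arbitrarily small. Then $H\ge0$ and $\mathcal N=\{0\}$, but $S(k)\not\to1$ and (1.2) is false.*

*Proof.* In the variable $t=\ln|x|$, Hardy's inequality gives
$$\int|\nabla f|^2\ge\frac14\int\frac{|f|^2}{|x|^2\ln^2|x|}$$
for $f$ vanishing on $B_1$.

(a) By this inequality and IMS localisation, $H\ge-\epsilon\Delta-C1_{B_R}$ for some $\epsilon,C,R>0$. The right side has finitely many negative eigenvalues. Now apply Theorem A.

(b) The constant $1/4$ is sharp, and the one-dimensional inequality is invariant under dilations of $t$. So there are infinitely many radial test functions with disjoint supports and negative energy. Thus $n_-=\infty$, and Theorem A applies.

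(c) In each angular sector, the regular zero-energy solution is positive and nondecreasing. Hence $\mathcal N=\{0\}$ and $\mathcal C=0$.

The regular radial solution at energy $k^2$ is $J_0(kr)$ for $r<1$, and $\alpha_+J_\nu(kr)+\alpha_-J_{-\nu}(kr)$ for $r>1$. Matching at $r=1$ gives $\alpha_-/\alpha_+=O(k^{2\nu})$. So $S(k)1\to e^{-i\pi\nu}\ne1$.

Suppose (1.2) holds. Apply it to $D_pf$, with $f\ne0$ radial, and let $p\to0$. Since $D_pf\rightharpoonup0$, $D_p$ commutes with $A$, and $W_-$ is an isometry, we get
$$\|f\|=\big\|\big(1-\vartheta(A)+e^{-i\pi\nu}\vartheta(A)\big)f\big\|.$$
This is impossible, because $|1-\vartheta+e^{-i\pi\nu}\vartheta|<1$ for $0<\vartheta<1$. ∎
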